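\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}

\title{Three bounds for the Erd\H{o}s threshold of binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n)$ be the least $k$ for which the primes up to $k$ contribute more than $n^2$ to $\binom nk$. Alexeev, Putterman, Sawhney, Sellke, and Valiant showed that $f(n)\ll(\log n)^2$. We prove that $f(n)\ll(\log n)^2/\log\log n$ for every $n$ in a positive proportion of dyadic intervals. We also prove that, for $1<\theta<2$, the bound $f(n)\le(\log n)^\theta$ fails for at most $x^{(2-\theta)(1+\theta)/(2\theta)+o(1)}$ integers $n\le x$. Finally, we show that the total number of $n$ with $f(n)\le K$ is $e^{(1/2+o(1))K}$, which is a sharp counting form of Erd\H{o}s's observation that $f(n)\to\infty$.
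\end{abstract}
\maketitle

\section{Introduction}
This note contains three results on a function introduced by Erd\H{o}s \cite{Erd79} (see also \cite[Problem~\#684]{Bloom}). Put
\[
u(n,k)=\prod_{p\le k}p^{v_p\left(\binom nk\right)},\qquad f(n)=\min\{0\le k\le n:u(n,k)>n^2\},
\]
with $f(n)=\infty$ if there is no such $k$. Alexeev, Putterman, Sawhney, Sellke, and Valiant \cite[Theorem~2.1]{APSSV} proved that
\begin{equation}\label{eq:known}
f(n)\le\Big(\frac{24}{\pi^2-6}+o(1)\Big)(\log n)^2,
\end{equation}
and that $f(n)\ge(\frac12+o(1))\log n$ along a sequence. Bae \cite{Bae} has since raised the lower bound to $(\frac12-o(1))\log n\log\log n/\log\log\log n$, again along a sequence. Li \cite{Li} has shown that $f(n)$ has normal order $\frac{2}{1-\gamma}\log n$, where $\gamma$ is Euler's constant. Each of the remaining sections proves one theorem.

Section 2 concerns the worst case within a dyadic interval. We show that for more than a fifth of all $j$, in the sense of lower density,
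\[
f(n)\ll\frac{(\log n)^2}{\log\log n}\qquad\text{for every }n\in[2^j,2^{j+1}).
\]
On these intervals the order of magnitude in \eqref{eq:known} is therefore improved with no exceptional $n$.

Section 3 concerns all scales at once. We show that the exponent $2$ in \eqref{eq:known} can be replaced by any $\theta\in(1,2)$ after discarding at most
\[
x^{(2-\theta)(1+\theta)/(2\theta)+o(1)}
\]
of the integers up to $x$. This is a power saving for every $\theta>1$, and the exponent of $x$ tends to $0$ as $\theta\to2$.

Section 4 turns to lower bounds. We prove that
\[
\#\{n\ge1:f(n)\le K\}=e^{(1/2+o(1))K},
\]
with no restriction on the size of $n$. One consequence is that the inequality $f(n)\ge\frac12\log n$ holds for all but at most $x^{1/4+o(1)}$ integers $n\le x$.

One expects that $f(n)\le(\log n)^{1+o(1)}$ for all large $n$. We do not prove this, nor even that $f(n)=o((\log n)^2)$ without exceptions. Our upper bounds omit some scales in Section 2 and a thin set of integers in Section 3.

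\subsection*{Comment on the use of AI}
The proofs and the text of this note were produced by an AI model. They have not been formally verified.

\section{Thresholds on dyadic intervals}
The proof of \eqref{eq:known} in \cite{APSSV} has two steps. First, if $f(n)>Y$, then $(n+1)/p$ is close to an integer for most primes $p$ of size comparable to $Y$. Second, a few integers just above $n$ cannot accommodate so many prime factors. In this section we keep the first step and replace the second by an argument that compares different scales.

The idea is to examine the binary digits of a random sum $\alpha$ of reciprocals of primes. The possible values of $\alpha$ are well separated, so its first $J$ digits carry at least about $J/4$ bits of entropy. On the other hand, a single $n\approx2^j$ with $f(n)>Y$ makes $(n+1)\alpha$ close to an integer with high probability. A long run of digits after position $j$ is then nearly determined by the earlier digits, and there cannot be too many such runs. Decomposing entropy over scales is a standard device in fractal geometry; see, for example, \cite{HS}.

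\begin{theorem}\label{thm:blocks}
For every $\varepsilon>0$ there is a constant $C$ such that the set of positive integers $j$ for which
\[
f(n)\le C\,\frac{(\log n)^2}{\log\log n}\qquad\text{for all }2^j\le n<2^{j+1}
\]
has lower density at least $\frac14-\varepsilon$.
\end{theorem}

Write $\norm{y}$ for the distance from $y$ to the nearest integer, and $a\bmod q$ for the least nonnegative residue. For $0\le k\le n$, Legendre's formula gives
\begin{equation}\label{eq:carry}
v_p\bigg(\binom nk\bigg)=\#\{h\ge1:n\bmod p^h<k\bmod p^h\}.
\end{equation}
In this section and the next, $Y$ is a large parameter and
\[
\mc P=\{p\text{ prime}:Y/4<p\le Y/2\},\qquad M=|\mc P|=(1+o(1))\frac{Y}{4\log Y}.
\]
The following is the first step of \cite{APSSV}, in the form we need.

\begin{lemma}\label{lem:near}
If $Y$ is sufficiently large, $n\ge Y$, and $f(n)>Y$, then
\[
\frac1M\sum_{p\in\mc P}\Big\lVert\frac{n+1}{p}\Big\rVert\le\frac{40\log n}{Y}.
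\]
\end{lemma}

\begin{proof}
For $p\in\mc P$ put $b_p=p-1-(n\bmod p)$. Then $p\mid n+1+b_p$, so $\norm{(n+1)/p}\le4b_p/Y$. Exactly $b_p$ integers $k\in[p,2p-1]$ satisfy $n\bmod p<k\bmod p$. Each of them lies in $[p,Y]$, and so satisfies $p\mid u(n,k)$ by \eqref{eq:carry}. Hence
\[
\log(Y/4)\sum_{p\in\mc P}b_p\le\sum_{1\le k\le Y}\log u(n,k)\le2Y\log n.
\]
The average in question is therefore at most $8\log n/(M\log(Y/4))=(32+o(1))(\log n)/Y$.
\end{proof}

We also need some simple properties of sums of reciprocals of primes. Facts of this kind are familiar from Karatsuba's work on short Kloosterman sums \cite{Kar}.

\begin{lemma}\label{lem:sums}
Let $t$ be an integer with $1\le t\le Y/4$. The sums $1/p_1+\cdots+1/p_t$ with $(p_1,\ldots,p_t)\in\mc P^t$ lie in $(0,1)$, and each value arises from at most $t!$ tuples. Distinct values $\alpha,\alpha'$ satisfy $\norm{\alpha-\alpha'}>Y^{-2t}$.
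\end{lemma}

\begin{proof}
Every $p\in\mc P$ exceeds $t$, so the sums lie in $(0,1)$. Suppose that two tuples have the same sum, and let $c_p$ be the difference of the multiplicities of $p$ in them. Clearing denominators in $\sum_pc_p/p=0$ gives $p\mid c_p$. Since $|c_p|\le t<p$, the tuples are permutations of one another. Finally, $\alpha-\alpha'$ is not an integer and has denominator at most $(Y/2)^{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
It suffices to obtain lower density $\frac14-2\varepsilon$ for each $0<\varepsilon<1/8$. Put $g=\lceil6/\varepsilon\rceil$ and $B=10g2^g$. For a large integer $J$, set
\[
Y=\frac{BJ^2}{\log J},\qquad t=\bigg\lfloor\frac{J\log2}{2\log Y}\bigg\rfloor=(1+o(1))\frac{J\log2}{4\log J}.
\]
Choose $p_1,\ldots,p_t$ independently and uniformly from $\mc P$, and define
\[
\alpha=\frac1{p_1}+\cdots+\frac1{p_t},\qquad\alpha_j=\lfloor2^j\alpha\rfloor\quad(j\ge0).
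\]
Let $H$ denote Shannon entropy in bits. By Lemma~\ref{lem:sums}, each value of $\alpha$ has probability at most $t!/M^t\le(t/M)^t$. Since $M/t=J^{1+o(1)}$, it follows that
\begin{equation}\label{eq:entropy}
H(\alpha)\ge t\log_2(M/t)=\Big(\frac14+o(1)\Big)J.
\end{equation}
The same lemma shows that $\alpha_0=0$, and that $\alpha_j$ determines $\alpha$ whenever $j\ge J$, because $Y^{2t}\le2^J$. Trivially,
\begin{equation}\label{eq:short}
H(\alpha_{j+1})-H(\alpha_j)\le1\qquad(j\ge0).
\end{equation}

Call $j$ \emph{bad} if $\varepsilon J\le j<J$ and some $n\in[2^j,2^{j+1})$ has $f(n)>Y$. We claim that
\begin{equation}\label{eq:long}
H(\alpha_{j+g})-H(\alpha_j)\le6\qquad\text{for every bad }j.
\end{equation}
Take such an $n$ and put $N=n+1$, so that $2^j<N\le2^{j+1}$. For large $J$ we have $n\ge Y$, $\log n\le J$, and $t\le J/(4\log J)$. Lemma~\ref{lem:near} and the triangle inequality give
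\[
\mb E\norm{N\alpha}\le\frac{40tJ}{Y}\le\frac{10}{B}=\frac1{g2^g}.
\]
By Markov's inequality, the event $E=\{\norm{N\alpha}\le2^{-g}\}$ has probability at least $1-1/g$.

Now fix the value of $\alpha_j$. This confines $N\alpha$ to an interval of length at most $2$, so there are at most four possibilities for the integer $z$ nearest to $N\alpha$. If $E$ occurs, then $|\alpha-z/N|<2^{-j-g}$, which leaves at most three possibilities for $\alpha_{j+g}$ once $z$ is known. If $E$ fails, there are still at most $2^g$ possibilities for $\alpha_{j+g}$. Revealing whether $E$ occurs costs at most one bit, so
\[
H(\alpha_{j+g})-H(\alpha_j)=H(\alpha_{j+g}\mid\alpha_j)\le1+\log_212+g\,\mb P(E^c)<6.
\]
This proves \eqref{eq:long}.

Starting from $j=0$, move from $j$ to $j+g$ if $j$ is bad and to $j+1$ otherwise, stopping as soon as $j\ge J$. There are at most $J/g+1$ moves of the first kind. There are at most $G$ moves of the second kind, where $G$ is the number of $j\in[0,J)$ that are not bad. Adding \eqref{eq:short} and \eqref{eq:long} along the way gives
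\[
H(\alpha)\le G+6(J/g+1)\le G+\varepsilon J+6.
\]
By \eqref{eq:entropy}, at least $(\frac14-2\varepsilon-o(1))J$ integers $j\in[\varepsilon J,J)$ are therefore not bad. For each such $j$ and every $n\in[2^j,2^{j+1})$ we have $\varepsilon J\log2\le\log n\le J$, and hence
\[
f(n)\le\frac{BJ^2}{\log J}\le\frac{B}{(\varepsilon\log2)^2}\cdot\frac{(\log n)^2}{\log\log n}.
\]
The constant does not depend on $J$, which proves the theorem.
\end{proof}

\section{Integers with a large threshold}
Fix $1<\theta<2$. Li's theorem \cite{Li} implies that only $o(x)$ integers $n\le x$ satisfy $f(n)>(\log n)^\theta$, while \eqref{eq:known} gives no information about them. We prove a power saving throughout this range.

By Lemma~\ref{lem:near}, we must count integers $N$ for which $\norm{N/p}$ is small for most $p\in\mc P$. Such sets are essentially Bohr sets. The divisibility argument of \cite{APSSV} controls the very narrow ones, and the large sieve controls those of constant width. The main point is to interpolate between these bounds. If a set of intermediate width is large, then it contains a large subset whose residues are well separated, after narrowing the width if necessary. Adding suitable dilates of that subset then produces too many elements of the set of constant width.

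\begin{theorem}\label{thm:large}
For each fixed $1<\theta<2$, as $x\to\infty$,
\[
\#\{2\le n\le x:f(n)>(\log n)^\theta\}\le x^{(2-\theta)(1+\theta)/(2\theta)+o(1)}.
\]
Consequently, for any positive function $\omega(n)=(\log n)^{o(1)}$, the inequality $f(n)\le(\log n)^2/\omega(n)$ holds for all but at most $x^{o(1)}$ integers $n\le x$.
\end{theorem}

Throughout this section $x$ is large, $L=\log x$, and $Y=L^\theta$. We begin with the two extreme widths. The first lemma is the second step of \cite{APSSV}.

\begin{lemma}\label{lem:narrow}
Let $N$ be an integer with $Y<|N|\le x^2$, and let $0<\sigma\le1$. The proportion of $p\in\mc P$ with $\norm{N/p}\le\sigma$ is $O(\sigma L+L/Y)$.
\end{lemma}

\begin{proof}
Each such prime divides $N+b$ for some integer $b$ with $|b|\le\sigma Y$. Since $0<|N+b|\le2x^2$, each $b$ accounts for $O(L/\log Y)$ primes of $\mc P$. Sum over the at most $2\sigma Y+1$ values of $b$ and divide by $M$.
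\end{proof}

The second lemma uses the standard device of applying the large sieve to a high power of a short sum. Write $e(y)=e^{2\pi iy}$. The dual form of the large sieve inequality \cite{MV} states that, if a finite set of real numbers $\alpha$ is $\Delta$-separated modulo $1$ and $I$ is a set of consecutive integers, then
\begin{equation}\label{eq:sieve}
\sum_{N\in I}\Big|\sum_\alpha c_\alpha e(N\alpha)\Big|^2\le(|I|+\Delta^{-1})\sum_\alpha|c_\alpha|^2
\end{equation}
for all complex numbers $c_\alpha$.

\begin{lemma}\label{lem:wide}
Let $X\ge x$. The number of integers $N$ with $|N|\le X$ such that $\norm{N/p}\le1/6$ for at least $5M/6$ primes $p\in\mc P$ is at most $Xx^{-(\theta-1)/(2\theta)+o(1)}$.
\end{lemma}

\begin{proof}
For each such $N$, the sum $F(N)=\sum_{p\in\mc P}e(N/p)$ has real part at least $5M/12-M/6=M/4$. Put $t=\lfloor L/(2\log Y)\rfloor$ and expand $F(N)^t=\sum_\alpha c_\alpha e(N\alpha)$. By Lemma~\ref{lem:sums}, the frequencies are $x^{-1}$-separated modulo $1$, and
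\[
\sum_\alpha c_\alpha^2\le t!\sum_\alpha c_\alpha\le(tM)^t.
\]
By \eqref{eq:sieve}, the number of $N$ is therefore at most
\[
(4/M)^{2t}(2X+1+x)(tM)^t\le4X(16t/M)^t.
\]
The lemma follows because $M/(16t)=L^{\theta-1+o(1)}$ and $t=(1+o(1))L/(2\theta\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By dyadic decomposition, it suffices to bound the number of $n\in[x,2x)$ with $f(n)>Y$. Fix a large integer $q$, and let $r$ be the largest integer strictly less than $q(\theta-1)$. We may assume that $2\le r<q$. Implied constants and $o(1)$ terms may depend on $q$ and $\theta$. Set
\[
m=\lceil L^{1/q}\rceil,\qquad\eta_i=(6q)^{i-q-2}\quad(r\le i\le q+1),
\]
and define
\[
\mc B_i=\big\{N\in\mb Z:|N|\le2^ix,\ \ \#\{p\in\mc P:\norm{N/p}>m^{-i}\}\le\eta_iM\big\}.
\]
Each $\mc B_i$ is symmetric and contains $0$.

Suppose that $n\in[x,2x)$ and $f(n)>Y$. By Lemma~\ref{lem:near} and Markov's inequality, the proportion of $p\in\mc P$ with $\norm{(n+1)/p}>m^{-r}$ is $O(m^rL/Y)=o(1)$. Thus $n+1\in\mc B_r$, and our task is to bound $|\mc B_r|$.

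At the other end, Lemma~\ref{lem:narrow} with $\sigma=m^{-q-1}=o(1/L)$ shows that $\mc B_{q+1}\subseteq[-Y,Y]$. The product of the ratios $|\mc B_i|/|\mc B_{i+1}|$ over $r\le i\le q$ is therefore at least $|\mc B_r|/(3Y)$. Fix an index $i$ for which this ratio is largest. Let $T\subseteq\mc B_i$ be maximal subject to no difference of two distinct elements lying in $\mc B_{i+1}$. Then $\mc B_i\subseteq T+\mc B_{i+1}$, so
\begin{equation}\label{eq:T}
|T|\ge\frac{|\mc B_i|}{|\mc B_{i+1}|}\ge\bigg(\frac{|\mc B_r|}{3Y}\bigg)^{1/(q+1-r)}.
\end{equation}

Define integer weights $w_0=1$ and $w_\ell=m^{i-r}(5m)^\ell$ for $1\le\ell<r$, and consider the map
\[
\Phi:\mc B_r\times T^{r-1}\to\mb Z,\qquad\Phi(N_0,\ldots,N_{r-1})=\sum_{\ell=0}^{r-1}w_\ell N_\ell.
\]
We will bound the image of $\Phi$ and then show that $\Phi$ is injective.

Call $p\in\mc P$ \emph{regular} for a tuple $(N_0,\ldots,N_{r-1})$ if $\norm{N_0/p}\le m^{-r}$ and $\norm{N_\ell/p}\le m^{-i}$ for all $1\le\ell<r$. The number of primes that are not regular for a given tuple is at most
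\begin{equation}\label{eq:irregular}
r\eta_iM\le\eta_{i+1}M/6\le M/6.
\end{equation}
For a regular prime we have
\begin{equation}\label{eq:regular}
w_\ell\norm{N_\ell/p}\le(5m)^\ell m^{-r}\quad(0\le\ell<r),\qquad\sum_{\ell=0}^{r-1}w_\ell\norm{N_\ell/p}\le\frac{2\cdot5^{r-1}}{m}\le\frac16.
\end{equation}
Also $|\Phi|\le xL^{O(1)}$. Lemma~\ref{lem:wide} now shows that the image of $\Phi$ has at most $x^{(1+\theta)/(2\theta)+o(1)}$ elements.

Suppose that distinct tuples $(N_j)$ and $(N_j')$ have the same image, and let $\ell$ be the largest index at which they differ. Clearly $\ell\ge1$. The difference $d=N_\ell-N_\ell'$ satisfies $|d|\le2^{i+1}x$ but does not belong to $\mc B_{i+1}$. Hence $\norm{d/p}>m^{-i-1}$ for more than $\eta_{i+1}M$ primes of $\mc P$. By \eqref{eq:irregular}, one of these primes $p$ is regular for both tuples.

Let $\langle y\rangle$ be the representative of $y$ modulo $1$ in $[-1/2,1/2)$, and put $\xi_j=\langle N_j/p\rangle-\langle N_j'/p\rangle$. Since the tuples have the same image, $\sum_{j\le\ell}w_j\xi_j$ is an integer. By \eqref{eq:regular} its absolute value is at most $1/3$, so it vanishes. However,
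\[
|w_\ell\xi_\ell|\ge w_\ell\norm{d/p}>5(5m)^{\ell-1}m^{-r},
\]
whereas \eqref{eq:regular} gives
\[
\sum_{j<\ell}|w_j\xi_j|\le2m^{-r}\sum_{j<\ell}(5m)^j\le4(5m)^{\ell-1}m^{-r}.
\]
This contradiction shows that $\Phi$ is injective.

We conclude that $|\mc B_r||T|^{r-1}\le x^{(1+\theta)/(2\theta)+o(1)}$. Substituting \eqref{eq:T} and using $Y=x^{o(1)}$ gives
\[
|\mc B_r|^{q/(q+1-r)}\le x^{(1+\theta)/(2\theta)+o(1)}.
\]
Since $r\ge q(\theta-1)-1$, we have $(q+1-r)/q\le2-\theta+2/q$. As $q$ may be arbitrarily large, the first assertion follows. The second follows by taking $\theta$ arbitrarily close to $2$.
\end{proof}

\section{Integers with a small threshold}
Erd\H{o}s \cite{Erd79} observed that a theorem of Mahler implies $f(n)\to\infty$, and remarked that the rate was unknown. Mahler's theorem is ineffective, so it does not bound the largest $n$ with $f(n)\le K$. We do not bound that integer either, but we determine how many such $n$ there are, up to a factor $e^{o(K)}$.

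For the upper bound, each prime power dividing $\binom nk$ divides one of $n,n-1,\ldots,n-k+1$. Recording the relevant shift for every prime up to $K$ would require about $e^K$ choices. Since the prime powers have product greater than $n^2$, slightly more than half of them already have product greater than $n^{1+\delta}$. Their shifts, together with their approximate sizes relative to $n$, determine $n$ up to very few possibilities.

\begin{theorem}\label{thm:small}
As the integer $K$ tends to infinity,
\[
\#\{n\ge1:f(n)\le K\}=e^{(1/2+o(1))K}.
\]
\end{theorem}

Equivalently, if the finite values of $f$ are listed in increasing order with multiplicity, the $m$th is $(2+o(1))\log m$. Taking $K=\lfloor c\log x\rfloor$ shows, for each fixed $c>0$, that $f(n)>c\log n$ for all but at most $x^{c/2+o(1)}$ integers $n\le x$.

We use the following special case of the quantitative subspace theorem of Evertse and Schlickewei \cite{ES}, as formulated in \cite[Theorem~B]{Eve}. Here $|\cdot|_p$ is the usual $p$-adic absolute value.

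\begin{theorem}\label{thm:input}
Let $0<\delta\le1$, let $K\ge3$ be an integer, and let $S$ be a finite set of primes. For $p\in S$ let $i_p\in\{0,\ldots,K-1\}$ and $\gamma_p\ge0$, and suppose that $\sum_{p\in S}\gamma_p\ge1+\delta$. Then the number of integers $n\ge\max(2K,2^{4/\delta})$ satisfying
\begin{equation}\label{eq:system}
|n-i_p|_p\le n^{-\gamma_p}\qquad\text{for all }p\in S
\end{equation}
is $O_\delta(\log K\log\log K)$.
\end{theorem}

To obtain this statement, apply \cite[Theorem~B]{Eve} over $\mb Q$ in two variables, with all the constants $C_v$ there equal to $1$. At infinity take the forms $X_1,X_2$ with exponents $1,0$. At $p\in S$ take the forms $X_1-i_pX_2,X_2$ with exponents $-\gamma_p,0$. Each pair has determinant $1$, and the exponents sum to at most $-\delta$. There are at most $K+1$ distinct forms, and their coefficients have height at most $K$. The points $(n,1)$, which have height $n$, therefore lie on $O_\delta(\log K\log\log K)$ lines through the origin. Each line contains at most one such point.

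\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $s=\pi(K)=(1+o(1))K/\log K$. For the upper bound, fix $0<\delta<1/2$ and take $K\ge2^{4/\delta}$. We may ignore the integers below $2K$. Suppose that $n\ge2K$ and $f(n)=k\le K$, and put $a_p=v_p(\binom nk)$ for $p\le K$. Then
\[
\sum_{p\le K}a_p\log p>2\log n.
\]
For each $p\le K$ there is $i_p\in\{0,\ldots,K-1\}$ with $p^{a_p}\mid n-i_p$. This is trivial when $a_p=0$. Otherwise the largest $h$ counted in \eqref{eq:carry} is at least $a_p$, and we may take $i_p=n\bmod p^h<k$.

Let $S$ consist of the $\lceil(\frac12+\delta)s\rceil$ primes $p\le K$ for which $p^{a_p}$ is largest, breaking ties arbitrarily. Then
\[
\sum_{p\in S}a_p\log p\ge(1+2\delta)\log n.
\]
We round the exponents, as in Mahler's usual reduction to finitely many systems of inequalities. With $R=\lceil s/\delta\rceil$ we have
\[
\sum_{p\in S}\bigg\lfloor\frac{Ra_p\log p}{\log n}\bigg\rfloor\ge(1+2\delta)R-s\ge(1+\delta)R.
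\]
We can therefore choose integers $0\le h_p\le Ra_p\log p/\log n$, for $p\in S$, whose sum is exactly $\lceil(1+\delta)R\rceil$. Then $n$ satisfies \eqref{eq:system} with $\gamma_p=h_p/R$.

There are at most $2^s$ choices for $S$. Given $S$, there are at most $2^{\lceil(1+\delta)R\rceil+s}$ choices for $(h_p)_{p\in S}$ and at most $K^{|S|}$ choices for $(i_p)_{p\in S}$. The number of systems that arise is thus at most
\[
e^{O_\delta(s)}K^{\lceil(1/2+\delta)s\rceil}=e^{(1/2+\delta+o(1))K}.
\]
By Theorem~\ref{thm:input}, each has at most $e^{o(K)}$ solutions $n\ge2K$. Since $\delta$ is arbitrary, this proves the upper bound.

For the lower bound we use the pigeonhole principle followed by a shift. Bae \cite{Bae} uses the same device, with a shift of the opposite sign, to make $f(n)$ large. Fix an integer $D>6$, and put
\[
\eta=D^{-2},\qquad X=\lfloor e^{(1/2-3/D)K}\rfloor,\qquad h=\lceil\eta K\rceil.
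\]
Divide $(\mb R/\mb Z)^s$ into $\eta^{-s}$ cubes of side $\eta$. Some cube contains the point $(N/p)_{p\le K}$ for at least $\eta^sX$ integers $N\in[1,X]$. Subtracting the least of these integers from each of them gives at least $\eta^sX$ integers $N\in[0,X)$ with $\norm{N/p}\le\eta$ for every $p\le K$.

For each such $N$ set $n=N+h$, and discard the at most $K$ values with $n<K$. Modulo any prime $p\le K$, the integer $n$ is congruent to an element of $[0,2h]$. Thus $n\bmod p\le2h\le3\eta K$ for large $K$. By \eqref{eq:carry}, every $p\le K$ with $K\bmod p>3\eta K$ divides $u(n,K)$.

Each remaining prime $p\le K$ either is at most $K/D$ or lies in $[(1-3\eta)K/a,K/a]$ for some integer $1\le a\le D$, namely $a=\lfloor K/p\rfloor$. By the prime number theorem, the sum of $\log p$ over these primes is at most
\[
\Big(\frac1D+3\eta D+o(1)\Big)K=\Big(\frac4D+o(1)\Big)K.
\]
For large $K$ it follows that
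\[
u(n,K)\ge e^{(1-5/D)K}>(X+h)^2\ge n^2,
\]
and so $f(n)\le K$. We have found at least $\eta^sX-K=e^{(1/2-3/D+o(1))K}$ such integers $n$. Since $D$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
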